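# Advection by Compressible Turbulent Flows: Two-Loop Anomalous Exponents of Vector, Tracer and Density Admixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study passive magnetic, tracer and density fields in a flow governed by the stochastic Navier–Stokes equation for a compressible fluid. Their anomalous exponents have been known to first order in the double expansion in the force exponent $y$ and in $\varepsilon=4-d$. We calculate the second order in closed form, for all orders $n$, all anisotropic sectors $l$, any longitudinal forcing, and both nontrivial scaling regimes. The only transcendental number that appears is $\ln(4/3)$. At this order the exponents acquire terms cubic in $n$, and the three turbulent Prandtl numbers differ from unity and from each other. For solenoidal forcing, the magnetic and tracer exponents separate and the density becomes intermittent.

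**Keywords:** fully developed turbulence, compressibility, passive advection, renormalization group, anomalous scaling, two-loop approximation.

## 1 Introduction

Fields carried by a turbulent flow are intermittent: their inertial-range correlations depend singularly on the outer scale. The renormalization group (RG) and the operator product expansion (OPE) identify the corresponding exponents with critical dimensions of composite operators [7]. For Gaussian velocity ensembles these are known beyond the leading order, including compressible flows [9, 10] and magnetic fields [11]. Two-loop results also exist for the incompressible Navier–Stokes ensemble [8, 12].

Less is known for the compressible Navier–Stokes ensemble. A renormalizable model was constructed in [3], and passive scalar and magnetic fields were added in [4, 5]. Near $d=4$ the force correlator needs an extra counterterm, as it does for an incompressible fluid near $d=2$ [13]. Antonov, Gulitskiy, Kostenko and Lučivjanský used the resulting double expansion to obtain the exponents of the density [2] and of the tracer and magnetic fields [1]. All these calculations are one-loop, and [1] leaves the next order open. The fixed-point coordinates at $d=3$ were computed numerically to two loops in [6], without composite operators. To our knowledge, no anomalous exponent of this model has been calculated at second order.

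Here we obtain these exponents for all three admixtures. The result is Eqs. (31)–(32). The calculation can be done analytically because all diffusivities coincide at the one-loop fixed points. Every two-loop integrand is then a Laurent polynomial in three squared momenta.

Section 2 defines the models, and Section 3 sets up the perturbation theory and the integrals. The RG functions are calculated in Section 4 and the fixed points in Section 5. Section 6 treats the composite operators. Section 7 gives the consequences for correlation functions, and Section 8 concludes.

## 2 Navier–Stokes ensemble and advection models

With $\nabla_t=\partial_t+v_k\partial_k$, the flow obeys [2, 3]

$$
\nabla_tv_i=\nu_0(\delta_{ik}\partial^2-\partial_i\partial_k)v_k+u_0\nu_0\partial_i\partial_kv_k-\partial_i\phi+f_i,\qquad
\nabla_t\phi=v_0\nu_0\partial^2\phi-c_0^2\partial_iv_i .\tag{1}
$$

The force is Gaussian and white in time, with kernel

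$$
D(\mathbf k)=g_{10}\nu_0^3k^{4-d-y}(P_k+\alpha Q_k)+g_{20}\nu_0^3\,\mathbb 1,\tag{2}
$$

where $P_k$ and $Q_k$ are the transverse and longitudinal projectors. The tracer, the magnetic field and the density satisfy

$$
\nabla_t\theta=\kappa_0\partial^2\theta,\qquad
\partial_t\theta_i+\partial_k(v_k\theta_i-v_i\theta_k)=\kappa_0\partial^2\theta_i,\qquad
\partial_t\varrho+\partial_k(v_k\varrho)=\kappa_0\partial^2\varrho,\tag{3}
$$

with $\partial_i\theta_i=0$ and $\kappa_0=w_0\nu_0$. Each field is also driven by a large-scale Gaussian source, which does not enter the RG functions. We write $\psi$ for $\partial_i\theta$, $\theta_i$ or $\varrho$, and label the three cases tr, mag and den.

## 3 Field-theoretic formulation

We use the following results of [1, 2, 4, 5].

- The models are multiplicatively renormalizable. The fields $v$ and $\psi$, the advection vertices and the product $g_{10}\nu_0^3$ are not renormalized.
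- The counterterms for $\nu,u,w,g_2$ do not depend on $c_0$. They can be calculated at $c_0=0$, where $\phi$ drops out. The charge $v_0$ renormalizes like $w_0$ of the tracer.
- At the nontrivial one-loop fixed points $u=w=1$.

Two-loop graphs are therefore needed only at $u=w=1$. We set $\nu=1$, absorb the usual angular factor in the charges, and put $g_T=g_1+g_2$ and $g_L=\alpha g_1+g_2$.

### 3.1 Equal-time perturbation theory

A velocity mode with polarization $\mathbf v$ and momentum $\boldsymbol\ell$ acts on a field as $-iW(\mathbf v,\boldsymbol\ell)$. If $\mathbf p'$ is the outgoing momentum, then

$$
W_{\rm tr}\psi=(\mathbf v\cdot\psi)\,\mathbf p',\qquad
W_{\rm mag}\psi=(\mathbf v\cdot\mathbf p')\psi-(\psi\cdot\mathbf p')\mathbf v,\qquad
W_{\rm den}\psi=(\mathbf v\cdot\mathbf p')\psi .\tag{4}
$$

On $\theta$ itself, $W=\mathbf v\cdot(\mathbf p'-\boldsymbol\ell)$. Two velocity modes merge into $\mathbf N_{12}=(\mathbf v_1\cdot\boldsymbol\ell_2)\mathbf v_2+(\mathbf v_2\cdot\boldsymbol\ell_1)\mathbf v_1$.

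We iterate the stationary Hopf equations [15] for the equal-time cumulants. The free cumulant is a pair of opposite modes with covariance $C=(g_TP_k+g_LQ_k)/2k^2$. Each graph is a sequence of mergers. A merger gives a factor $-i$, and an intermediate state gives the denominator $\sum_i\ell_i^2$. This takes care of all frequency integrals.

Let two free pairs have momenta $\pm\mathbf k$, $\pm\mathbf q$ and polarizations $\mathbf a$, $\mathbf b$. We use the notation

$$
\begin{gathered}
\mathbf r=\mathbf k+\mathbf q,\quad X=k^2,\quad Y=q^2,\quad Z=r^2,\quad S=X+Y+Z,\quad s=\mathbf k\cdot\mathbf q,\quad G=XY-s^2,\\
A=\mathbf a\cdot\mathbf k,\quad A'=\mathbf a\cdot\mathbf q,\quad B=\mathbf b\cdot\mathbf q,\quad B'=\mathbf b\cdot\mathbf k,\quad e=\mathbf a\cdot\mathbf b,\quad \mathbf N=A'\mathbf b+B'\mathbf a .
\end{gathered}\tag{5}
$$

The pairs contribute the factor $1/4XY$, with $\mathbf a\otimes\mathbf a\to g_TP_k+g_LQ_k$ and likewise for $\mathbf b$. A triple $(c_0;c_1;c_2)$ stands for $c_0g_T^2+c_1g_Tg_L+c_2g_L^2$. Integrands that differ by $\mathbf k\leftrightarrow\mathbf q$ are identified.

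We abbreviate $W_a=W(\mathbf a,\mathbf k)$, $W_b=W(\mathbf b,\mathbf q)$ and $W_N=W(\mathbf N,\mathbf r)$. A bar reverses the momentum. On any admixture mode or velocity mode with momentum $\mathbf k$, direct substitution gives

$$
W_{\bar b}W_b=B'(B+B').\tag{6}
$$

Hence all four one-loop self-energies coincide at $u=w=1$.

### 3.2 Subtraction scheme

We expand each bare integrand in the external momentum, routed so as to avoid the force correlators, and restrict $k,q,r>\mu$. The resulting viscosities, diffusivities, local noise amplitude and operator amplitudes define the renormalized quantities. This is an infrared rearrangement [14]: it leaves the ultraviolet divergences unchanged. A non-minimal scheme was also used for the double expansion near $d=2$ in [16].

Apply $-\mu\partial_\mu$ to a two-loop integral with integrand $R$. One gets three boundary terms, in each of which the smallest momentum equals $\mu$. Expressing the one-loop term through renormalized parameters subtracts the logarithmic tail of each boundary term. The remainders converge at $y=\varepsilon=0$, and after rescaling they join into

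$$
[\![R]\!]=\mathrm{f.p.}\int_0^\infty\frac{dk}{k}\,k^4\,\langle R\rangle_{q=1}.\tag{7}
$$

The average is over the angle between $\mathbf k$ and $\mathbf q$ in four dimensions. The finite part is defined by imposing $\delta<k/q<1/\delta$ and $r>\delta q$, and dropping $\ln\delta$ and powers of $1/\delta$. A product of one-loop factors is a pure logarithm and has no finite part.

Thus the two-loop term of every RG function is $[\![R]\!]$. The one-loop terms must be kept with their dependence on $d$, $u$ and $w$.

### 3.3 Integrals

The integrands are homogeneous, so we write them on the plane $S=2$. There

$$
s=Z-1,\quad \mathbf k\cdot\mathbf r=1-Y,\quad \mathbf q\cdot\mathbf r=1-X,\qquad
[\![R]\!]=\frac1\pi\,\mathrm{f.p.}\!\int_{G>0}\!\sqrt G\,R\,dX\,dY .\tag{8}
$$

We put $X_j=1+X^{-1}+\dots+X^{-j}$, and similarly $Y_j$ and $Z_j$.

The $Y$ integration is elementary. With $\bar X=4-3X$, it leaves the following densities in $X$.

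| weight | $0<X<1$ | $1<X<4/3$ |
|---|---|---|
| $1$ | $X\bar X/8$ | $X\bar X/8$ |
| $1/Y$ | $X/2$ | $\bar X/2$ |
| $G$ | $3X^2\bar X^2/128$ | $3X^2\bar X^2/128$ |
| $G/Y$ | $X^2(6-5X)/16$ | $\bar X^2(3X-2)/16$ |
| $G/Y^2$ | $3X^2/8$ | $3\bar X^2/8$ |
| $G^2/Y$ | $X^3(80-130X+53X^2)/256$ | $\bar X^3(8-22X+17X^2)/256$ |
| $G^2/Y^2$ | $5X^3(8-7X)/128$ | $5\bar X^3(5X-4)/128$ |
| $G^2/Y^3$ | $5X^3/16$ | $5\bar X^3/16$ |

Here f.p.$\int_0^1dX/X=0$. Let $(ijm)$, $[ijm]$ and $\{ijm\}$ denote $[\![G^h/X^iY^jZ^m]\!]$ for $h=0,1,2$. They are symmetric in the indices. Three denominators reduce to two by inserting $1=(X+Y+Z)/2$. With $L=\ln(4/3)$,

$$
\begin{aligned}
&(000)=\tfrac4{27},\quad(100)=\tfrac13,\quad(200)=\tfrac{L-1}2,\quad(110)=2L,\quad(210)=\tfrac{1-3L}2,\\
&(220)=0,\quad(111)=3L,\quad(211)=(221)=\tfrac12,\\[2pt]
&[200]=\tfrac16,\quad[300]=\tfrac{6L-9}{16},\quad[110]=\tfrac23-2L,\quad[210]=6L-\tfrac32,\quad[220]=3-9L,\\
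&[310]=\tfrac{21-90L}{16},\quad[320]=\tfrac{54L-15}{16},\quad[330]=0,\quad[111]=1-3L,\quad[211]=\tfrac{9L-2}2,\\
&[221]=\tfrac12,\quad[222]=\tfrac34,\quad[311]=\tfrac{13-54L}{16},\quad[321]=[331]=\tfrac3{16},\\[2pt]
&\{220\}=35L-10,\quad\{320\}=\tfrac{105}8-45L,\quad\{330\}=\tfrac{270L-75}8,\quad\{420\}=\tfrac{2430L-725}{96},\\
&\{430\}=\tfrac{235-810L}{96},\quad\{221\}=9L-\tfrac52,\quad\{222\}=\tfrac{54L-15}4,\quad\{321\}=\tfrac{25-81L}8,\\
&\{322\}=\tfrac{10-27L}8,\quad\{331\}=\tfrac{108L-25}{16},\quad\{421\}=\tfrac{162L-65}{96}.
\end{aligned}\tag{9}
$$

Two linearly divergent integrals occur. The analytic regulator acts on the force correlators, so these must be cut off in $k/q$, as in (7):

$$
[\![s/X^3Y^2]\!]=0,\qquad[\![s/X^3Y]\!]=\tfrac{30L-7}{16}.\tag{10}
$$

## 4 Renormalization group analysis

Let $\gamma_\nu$, $\Gamma_u$, $\Gamma_w$ be the result of applying $-\mu\partial_\mu$ to $\nu$, $u\nu$, $w\nu$, in units of $\nu$. Let $\zeta$ be the same for the local noise amplitude, in units of $\nu^3\mu^\varepsilon$. Then

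$$
\beta_{g_1}=g_1(3\gamma_\nu-y),\quad\beta_{g_2}=g_2(3\gamma_\nu-\varepsilon)-\zeta,\quad\beta_u=u\gamma_\nu-\Gamma_u,\quad\beta_w=w\gamma_\nu-\Gamma_w .\tag{11}
$$

Put $\eta=u-1$, $\omega=w-1$ and $c_d=(d-1)/4d$. Expanding the one-loop graphs [1, 2] to first order in $\eta$ and $\omega$, we have

$$
\begin{aligned}
\gamma_\nu&=c_dg_T+\tfrac1{96}\eta(3g_L-4g_T)+\Sigma_{\rm tr}+\Upsilon_T, &
\Gamma_u&=c_dg_T+\tfrac1{32}\eta g_T+\Sigma_{\rm tr}+\Upsilon_L,\\
\Gamma_w&=c_dg_T-\tfrac3{32}\omega g_T+\tfrac1{32}(\eta-\omega)g_L+\Sigma_\psi, &
\zeta&=c_dg_Tg_L\left(1-\tfrac32\eta\right)+\zeta_2 .
\end{aligned}\tag{12}
$$

We now calculate the two-loop terms $\Sigma_\psi$, $\Upsilon_{T,L}$ and $\zeta_2$.

### 4.1 Tracer diffusivity

Let $\mathbf p$ be the external momentum, and define

$$
E(\boldsymbol\ell)=\ell^2+(\mathbf p+\boldsymbol\ell)^2,\quad E_1=X+Y+(\mathbf p+\mathbf r)^2,\quad E_2=X+Z+(\mathbf p-\mathbf q)^2,\quad E_3=Y+Z+(\mathbf p-\mathbf k)^2 .
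$$

For any admixture, the two-loop self-energy has the integrand $-1/4XY$ times

$$
\begin{aligned}
&\frac1{2E_1}\Big[\frac{W_{\bar a}W_{\bar b}}{E(\mathbf k)}+\frac{W_{\bar b}W_{\bar a}}{E(\mathbf q)}-\frac{W_{\bar N}}{E(\mathbf r)}\Big]\Big[\frac{W_bW_a}{E(\mathbf k)}+\frac{W_aW_b}{E(\mathbf q)}+\frac{W_N}S\Big]\\
&+\frac1{E_2}\Big[\frac{W_{\bar a}W_N}{E(\mathbf k)}+\frac{W_NW_{\bar a}}{E(-\mathbf r)}+\frac{A'(A+A')W_b}{E(-\mathbf q)}\Big]W_{\bar b}\Big[\frac1{E(-\mathbf q)}+\frac1S\Big]\\
&+\frac1S\Big[\frac{A'(A+A')W_{\bar b}W_b}{Y\,E(\mathbf q)}-\frac{W_{\bar N}W_N}{2Z\,E(\mathbf r)}\Big].
\end{aligned}\tag{13}
$$

In the first line, the three-line state holds the admixture and the modes $\mathbf a,\mathbf b$. In the second it holds the admixture and $\mathbf a,\mathbf N$. The third line is the correction to the equal-time velocity correlator. The terms with $1/S$ originate in the triple velocity cumulant.

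For the tracer, the $p^2$ term gives $\Sigma_{\rm tr}=-\Theta/256$, where $\Theta=[\![\vartheta/XY]\!]$ and

$$
\vartheta=\tau_0(\sigma_0-\boldsymbol\sigma\cdot\mathbf r)+\boldsymbol\sigma\cdot\boldsymbol\tau+2Y_2B\tau_0'+2Y_1\mathbf b\cdot\boldsymbol\tau'-\frac{2\,\mathbf N P_r\mathbf N}{Z^2}+\frac{4A'(A+A')\,\mathbf bP_q\mathbf b}{Y^2}.\tag{14}
$$

The Taylor coefficients of the brackets in (13) are

$$
\begin{aligned}
\boldsymbol\sigma&=X_1B'\mathbf a+Y_1A'\mathbf b, &
\sigma_0&=\tfrac eX+\tfrac eY-\tfrac{AB'}{X^2}-\tfrac{A'B}{Y^2},\\
\boldsymbol\tau&=\tfrac{A\mathbf b+(B+B')P_k\mathbf a}X+\tfrac{B\mathbf a+(A+A')P_q\mathbf b}Y-\tfrac{P_r\mathbf N}Z, &
\tau_0&=\tfrac{A(B+B')}X+\tfrac{B(A+A')}Y-\tfrac{\mathbf N\cdot\mathbf r}Z,\\
\boldsymbol\tau'&=\tfrac{A\mathbf N-(\mathbf N\cdot\mathbf q)P_k\mathbf a}X-\tfrac{(\mathbf N\cdot\mathbf r)\mathbf a+A'P_r\mathbf N}Z+\tfrac{A'(A+A')P_q\mathbf b}Y, &
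\tau_0'&=\tfrac{A'\,\mathbf N\cdot\mathbf r}Z-\tfrac{A\,\mathbf N\cdot\mathbf q}X-\tfrac{A'(A+A')B}Y .
\end{aligned}
$$

After the polarization sums, the three components of $\vartheta$ are

$$
\begin{aligned}
\vartheta_0&=\tfrac{12G}X\big(\tfrac1Y-\tfrac1Z\big)\big(1+\tfrac2Y+\tfrac1Z\big)+\tfrac{4sG}{XYZ}\big(2+\tfrac3X+\tfrac1Z\big)+\tfrac{4G^2}{XYZ}\big[X_1\big(1+\tfrac2Z\big)+\tfrac2{Z^2}\big],\\
\vartheta_1&=\tfrac{12s}X\big(\tfrac2{Y^2}-\tfrac{sY_1}Z-\tfrac s{Z^2}\big)+\tfrac{2G}{XY}\big[\tfrac{1-XY}Z+\tfrac2{Z^2}-1-Y+\tfrac{2Y^2}{Z^3}-\tfrac{X_1Y(1-Y)(2+Z)}{Z^2}\big],\\
\vartheta_2&=-2s/XY^2 .
\end{aligned}
$$

By (9) and (10),

$$
\Theta=\big(\tfrac{23}2-63L;\ \tfrac{27}2L-\tfrac{21}4;\ 0\big).\tag{15}
$$

### 4.2 Viscosities

At $u=w=1$, each velocity component is a tracer driven by $f_i$. We integrate by parts in the Gaussian force [17]. The velocity self-energy then differs from that of the tracer only through a source $-\delta\mathbf v\cdot\boldsymbol\nabla\theta$. Here the linearized velocity $\delta\mathbf v$ and the tracer $\theta$ start from the same pair $(\mathbf a,\pm\mathbf k)$, so their lines form a closed loop.

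A mode $(\mathbf v,\boldsymbol\ell)$ acts on this loop by the matrix $\Lambda=\mathbf v\cdot(\mathbf p'-\boldsymbol\ell)+\mathbf v\otimes\boldsymbol\ell$. It multiplies $\delta\mathbf v$ from the left and $\boldsymbol\nabla\theta$ from the right. The two ways of assigning $\pm\mathbf k$ to the lines add up to

$$
\mathbf k\cdot(\Lambda_1\cdots\Lambda_j-\Lambda_j\cdots\Lambda_1)\,\mathbf a ,
$$

which vanishes for $j\le1$. Let $(\mathbf h,\mathbf p)$ be the external mode. At two loops every term is a multiple of

$$
K=\mathbf k\cdot[\mathbf h\otimes\mathbf p,\ \mathbf b\otimes\mathbf q]\,\mathbf a=A'(\mathbf k\cdot\mathbf h)(\mathbf b\cdot\mathbf p)-B'(\mathbf q\cdot\mathbf h)(\mathbf a\cdot\mathbf p).
$$

We label the modes so that $(\mathbf b,\mathbf q)$ is absorbed before $(\mathbf b,-\mathbf q)$, on the line with momentum $\mathbf k$. Let $s_\pm$ be the scalar parts of their matrices. Let $o_\pm=1$ or $-1$ according as $\mathbf h$ comes before or after them along the loop. There are three cases.

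- If all three modes are on the loop, the difference is $K[o_+(s_--B/2)-o_-(s_++B/2)]$.
- If only $\mathbf h$ and $(\mathbf b,\mathbf q)$ are on it, the difference is $o_+K$.
- If $\mathbf h$ first merges with $(\mathbf b,\pm\mathbf q)$, the difference is $\mp(B\pm\mathbf b\cdot\mathbf p)K$.

Histories in which both $\mathbf b$ modes are absorbed before $\mathbf h$ acts reduce to $j=1$ and vanish. Summing the others gives the integrand $-\mathbf a\,KF/4XY$, where, with $b_p=\mathbf b\cdot\mathbf p$,

$$
\begin{aligned}
F={}&-\frac1{E_1}\Big[\frac1{E(\mathbf r)}+\frac1S\Big]\Big[\frac{2B'+B+b_p}{E(\mathbf k)}+\frac{B+b_p}{E(\mathbf q)}\Big]
+\frac{B-b_p}{E_2}\Big[\frac1{E(-\mathbf q)}+\frac1S\Big]\Big[\frac1{E(\mathbf k)}+\frac1{E(-\mathbf r)}\Big]\\
&+\frac1{E_3}\Big[\frac1{E(-\mathbf k)}+\frac1S\Big]\Big[\frac{2B'+B-b_p}{E(-\mathbf r)}-\frac{B+b_p}{E(\mathbf q)}\Big].
\end{aligned}\tag{16}
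$$

The part of $F$ linear in $\mathbf p$ is $\mathbf p\cdot\boldsymbol\Phi/8$. For transverse $\mathbf b$ one finds $\boldsymbol\Phi=\varphi\mathbf b+2B'(\rho\,\mathbf r+\rho'\mathbf k)$, and for $\mathbf b=\mathbf q$ one finds $\boldsymbol\Phi=\Phi_k\mathbf k+\Phi_q\mathbf q$. The coefficients are

$$
\begin{gathered}
\varphi=-\tfrac{2(3+G)}{XYZ},\qquad\rho=\tfrac{Z_2}X+\tfrac{X_1}{Z^2},\qquad\rho'=\tfrac{Z_1}{X^2}+\tfrac{X_2}Z,\\
\Phi_k=\tfrac ZX-\tfrac XZ+\tfrac{Y-X}{Z^2}+\tfrac{Z-Y}{X^2},\qquad\Phi_q=\tfrac2X-1+\tfrac YZ+\tfrac{Y-X}{Z^2}.
\end{gathered}
$$

Of the three contractions of the resulting rank-four tensor, one vanishes. The other two are

$$
t_1=[\![A'(A\mathbf b-B'\mathbf a)\cdot\boldsymbol\Phi/XY]\!],\qquad t_2=[\![(A'e\,\mathbf k-B'a^2\mathbf q)\cdot\boldsymbol\Phi/XY]\!],
$$

and the isotropic average gives

$$
\Upsilon_T=-\frac{5t_1-t_2}{2304},\qquad\Upsilon_L=-\frac{t_1+t_2}{768}.\tag{17}
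$$

The polarization sums lead to $[\![\Phi_k/Y]\!]=0$ and to

$$
\begin{aligned}
i_1&=[\![sG\varphi/X^2Y^2]\!]=\tfrac{67}4-54L, & i_2&=[\![G^2\rho/X^2Y^2]\!]=15-\tfrac{387}8L,\\
i_3&=[\![G\rho/XY]\!]=15L-\tfrac52, & i_4&=[\![sG(\rho+\rho')/XY^2]\!]=1-\tfrac{33}4L,\\
i_5&=[\![s\varphi/XY]\!]=18L-2, & i_6&=[\![sG\Phi_q/X^2Y^2]\!]=\tfrac{117}2L-17,\\
i_7&=[\![G\Phi_k/XY^2]\!]=\tfrac92L-1, & i_8&=[\![s\Phi_q/XY]\!]=3-12L .
\end{aligned}
$$

In terms of these,

$$
\begin{aligned}
t_1&=(i_1-2i_2;\ 3i_5-i_1+2i_2-2i_3-i_6;\ i_6)=\big(\tfrac{171L-53}4;\ \tfrac{117-309L}4;\ \tfrac{117L-34}2\big),\\
t_2&=(2i_2-i_1-8i_3-8i_4;\ i_1-2i_2+i_6+4i_7-3i_8;\ -i_6)=\big(\tfrac{101-387L}4;\ \tfrac{621L-173}4;\ \tfrac{34-117L}2\big).
\end{aligned}\tag{18}
$$

### 4.3 Density and magnetic diffusivities

Inserting $W_{\rm den}$ in (13) changes $\vartheta$ by $2A'(A\mathbf b-B'\mathbf a)\cdot\boldsymbol\Phi$. Hence $\Sigma_{\rm den}=\Sigma_{\rm tr}-t_1/128$.

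The magnetic field needs no new integral, because at two loops

$$
(d-1)\Sigma_{\rm mag}=\Sigma_{\rm tr}+(d-2)\Sigma_{\rm den}.\tag{19}
$$

To prove this, choose an orthonormal basis with two vectors in the plane of $\mathbf k$ and $\mathbf q$. Average the self-energy over the $d(d-1)$ ordered pairs of basis directions for the mean field $\mathbf h$ and for $\mathbf p$. By (6), the last line of (13) is the same for all fields. For the other two lines there are three cases.

1. Both polarizations lie in the plane. Then only in-plane $\mathbf p$ contributes. For in-plane $\mathbf h$ the problem is two-dimensional, and the magnetic field is a rotated tracer gradient. Each of the $d-2$ normal components of $\mathbf h$ is transported as a density.
2. One polarization is normal to the plane. Then only $\mathbf p$ parallel to it contributes, and the two vertices with this polarization supply $p^2$. At most two vertices remain. On the $(d-1)$-dimensional space orthogonal to $\mathbf p$ they act as $\mathbf v\cdot\mathbf p'-\mathbf v\otimes\boldsymbol\ell$. The trace of one such matrix, or of a product of two with opposite $\boldsymbol\ell$, equals the tracer amplitude plus $d-2$ times the density amplitude.
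3. Both polarizations are normal. Then there is no $p^2$ term.

For an incompressible flow, (19) reduces to the equality of the magnetic and scalar two-loop diffusivities found in [18]. In our case,

$$
\Sigma_\psi=\Sigma_{\rm tr}-\frac{j_\psi t_1}{128},\qquad j_{\rm tr}=0,\quad j_{\rm mag}=\tfrac23,\quad j_{\rm den}=1 .\tag{20}
$$

### 4.4 Local noise

The local noise is the growth rate of the variance of the spatial mean of $\mathbf v$. Two opposite modes feed the component of this mean along a unit vector $\mathbf j$ with amplitude $\mathbf v_1J(\boldsymbol\ell)\mathbf v_2$, where $J(\boldsymbol\ell)=\mathbf j\otimes\boldsymbol\ell-\boldsymbol\ell\otimes\mathbf j$.

Each graph has two such vertices. The earlier one replaces a mode $\mathbf v$ by $-CJ\mathbf v$. A three-mode state is closed on its line $i$ by

$$
S_i=\mathbf v_iJ(\boldsymbol\ell_i)\mathbf N_{i'i''}/\ell_i^2,
$$

where $i',i''$ are the other two lines. The momenta are $-\mathbf k,-\mathbf q,\mathbf r$, and there are two types of state.

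- Type I has polarizations $\mathbf a,\ \mathbf b,\ (\mathbf a'\cdot\mathbf q)\mathbf b+B'\mathbf a'$, with $\mathbf a\otimes\mathbf a'\to g_Tg_LJ(\mathbf k)$.
- Type II has polarizations $\mathbf a,\ \mathbf b,\ -\mathbf c\,(\mathbf cJ(\mathbf r)\mathbf N)$, with $\mathbf c\otimes\mathbf c\to g_TP_r+g_LQ_r$.

With common factors $1/32X^2Y$ and $1/64XYZ$ for the two types, the histories contribute as follows.

| history | type I | type II |
|---|---|---|
| correction to $C$ in the one-loop graph | $2S_1/X$ | $2S_3/Z$ |
| first $J$ before the three-mode state forms | $(S_1+S_2+S_3)/X$ | $0$ |
| first $J$ acting on the triple cumulant | $S_1+S_2+S_3$ | $S_1+S_2+S_3$ |
| both $J$ acting on the fourth cumulant | $(S_2+S_3)/X$ | $(S_1+S_2)/Z$ |

In the last row the two time orders factorize, since $(1/2X+1/2Y)/(2X+2Y)=1/4XY$.

Now sum over polarizations and average over $\mathbf j$. With $M=(X^2+Y^2+Z^2)/(XYZ)^3$, one finds $\zeta_2=g_Tz/256$, where $z=([\![R_0]\!];[\![R_1]\!];[\![R_2]\!])$ and

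$$
\begin{aligned}
R_0&=\tfrac{4G^2}{X^3Y^3Z}+\tfrac{8G^2}{(XYZ)^2}\big(1+\tfrac2Z\big),\\
R_1&=G(X-Y)^2M+\tfrac{8G}{X^2Y^2Z}\big(1-Y+\tfrac{Y^2}{Z^2}\big)-\tfrac{4G}{X^2Y^2}\big[\tfrac3X+\big(1+\tfrac2X\big)\big(\tfrac sY+\tfrac{s+3Y}Z\big)\big],\\
R_2&=s^2Z^2M+\tfrac4{X^2Y^2Z}+\tfrac{4sG}{X^2Y^2}\big(1+\tfrac2X\big)\big(\tfrac1Y+\tfrac1Z\big)-\tfrac{36s}{X^3Y^2}.
\end{aligned}
$$

Therefore

$$
z=\big(81L-\tfrac{65}4;\ 23-72L;\ \tfrac{45L-13}2\big).\tag{21}
$$

## 5 Scaling regimes

Let $\gamma=\gamma_\nu^*$ and $\chi=g_L^*/g_T^*$. In fixed-point formulas, a triple is read as the polynomial $c_0+c_1\chi+c_2\chi^2$. Write

$$
u^*=1+\bar\eta\gamma,\qquad w^*=1+\bar\omega\gamma,\qquad c_dg_T^*=\gamma(1+\bar\lambda\gamma),\qquad\zeta^*=\gamma g_T^*(\chi+\bar\zeta\gamma).
$$

Inserting (12) in $\beta_u=\beta_w=0$, with $g_T^*=16\gamma/3$ at leading order, gives

$$
\begin{aligned}
\bar\eta&=\frac{4(t_1-2t_2)}{9(11+3\chi)}, &
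\bar\omega&=\frac{36\bar\eta+2(5t_1-t_2)-36j_\psi t_1}{27(9+\chi)},\\
\bar\lambda&=\frac{(4-3\chi)\bar\eta}{18}+\frac\Theta9+\frac{5t_1-t_2}{81}, &
\bar\zeta&=\chi\big(\bar\lambda-\tfrac32\bar\eta\big)+\frac z9 .
\end{aligned}\tag{22}
$$

At the local point FPII we have $g_1^*=0$, and $\beta_{g_2}=0$ reads $3\gamma-\varepsilon=\gamma(1+\bar\zeta\gamma)$. Hence

$$
\text{FPII:}\qquad\chi=1,\qquad\gamma=\frac\varepsilon2+\frac{79-204L}{1008}\,\varepsilon^2+O(\varepsilon^3).\tag{23}
$$

At the non-local point FPIII, $\beta_{g_1}=0$ fixes $\gamma$ exactly. The condition $g_2^*(y-\varepsilon)=\zeta^*$ then gives

$$
\text{FPIII:}\qquad\gamma=\frac y3,\qquad\chi=\frac{3\alpha(y-\varepsilon)-(\alpha-1)\,\bar\zeta\,y^2/3}{(\alpha+2)y-3\varepsilon}+O(y^2).\tag{24}
$$

Here $\bar\zeta$ is evaluated at the leading value of $\chi$.

We expand at fixed $y/\varepsilon$ inside the one-loop stability regions [2]. These are $\varepsilon>0$, $y<3\varepsilon/2$ for FPII, and $y>0$, $y>3\varepsilon/2$ for FPIII. The leading stability eigenvalues are positive there, so small corrections preserve stability. For $\varepsilon\ge0$, the leading value of $\chi$ lies between $0$ and $3$ for all $\alpha\ge0$.

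| $\chi$ | $\bar\eta$ | $\bar\lambda$ | $\bar\zeta$ | $\bar\omega_{\rm tr}$ | $\bar\omega_{\rm mag}$ | $\bar\omega_{\rm den}$ |
|---|---|---|---|---|---|---|
| 0 | 0.1703 | −0.7250 | 0.7836 | 0.0073 | 0.1013 | 0.1483 |
| 1 | 0.2509 | −0.4971 | 0.1612 | 0.2595 | −0.2653 | −0.5277 |
| 3 | 0.2714 | −0.1585 | −0.1780 | 0.5843 | −0.7929 | −1.4815 |

The inverse Prandtl numbers $w^*$, all equal to unity at one loop, are now distinct.

## 6 Composite fields

Let $F^{nl}$ be the irreducible tensor of rank $l$ built from $n$ factors $\psi_i$. For the density, $F=\varrho^n$. These operators renormalize multiplicatively [1, 2, 4, 5]. The renormalization constant is the ratio $\langle F(\psi)\rangle/F(\mathbf h)$ in a uniform background $\langle\psi\rangle=\mathbf h$.

Put $\mathcal N=n(n-1)$ and $\mathcal K=(n-l)(n+l+d-2)$. The one-loop anomalous dimension [1, 2] is

$$
\gamma^{(1)}_{nl}=\frac1{4wd(d+2)}\Big[\frac{Q_1g_T}{1+w}+\frac{Q_2g_L}{u(u+w)}\Big],\tag{25}
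$$

with the following coefficients.

| | $Q_1$ | $Q_2$ |
|---|---|---|
| tr | $2\mathcal N-(d+1)\mathcal K$ | $-2\mathcal N-\mathcal K$ |
| mag | $2\mathcal N-(d+1)\mathcal K$ | $-(d^2-2)\mathcal N-\mathcal K$ |
| den | $0$ | $-d(d+2)\mathcal N$ |

### 6.1 Two-loop cumulants

At two loops we need the second and third cumulants of $\psi$. The square of the one-loop cumulant factorizes and has no finite part.

A velocity mode acting on the background is converted into an admixture mode with the same momentum. Let $\hat a,\hat b,\hat N$ be the matrices $W_a,W_b,W_N$ acting on $\mathbf h$. We write

$$
[M_1|M_2]=(M_1\mathbf h)_i(M_2\mathbf h)_j\,\frac{\partial^2}{\partial h_i\partial h_j},
$$

and similarly for three matrices.

Conversions do not change the denominator $\mathcal E$ of a state. A state in which $j$ given lines are converted therefore has weight $j!/\mathcal E^{j+1}$. The three-mode state has $\mathcal E=2$, and it is created either by the merger $\mathbf N$ or by $W_b\hat a$. The line left over from the pair $\pm\mathbf k$ may have been converted earlier. This has relative weight $1/2X$, or $1/X$ if its partner is converted too. For example, the coefficient of $[\hat a|\hat b|\hat N]$ is

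$$
\tfrac12\Big[\tfrac38+\tfrac14\Big(\tfrac1{2X}+\tfrac1{2Y}\Big)+\tfrac14\cdot\tfrac1{4XY}\Big].
$$

The fully converted three-mode state gives the triple term $K_3$. Merging two of its lines and converting the rest gives the pair term $K_2$. Thus $\gamma^{(2)}_{nl}=-[\![(K_2+K_3)/4XY]\!]$, where, with $\varkappa=1/X+1/Y$,

$$
\begin{aligned}
16K_3={}&\big(3+\varkappa+\tfrac1{2XY}\big)[\hat a|\hat b|\hat N]+\tfrac1X\big(2+\tfrac2X+\tfrac1Y+\tfrac2{XY}\big)[\hat a|\hat b|W_b\hat a],\\
16K_2={}&\big(\tfrac1{Z^3}+\tfrac1{2Z^2}\big)[\hat N|\hat N]+\big(\tfrac{1+2/X}{Z^2}+\tfrac{2+1/X}Z\big)[W_b\hat a|\hat N]+\tfrac{1+2/X}{XZ}[W_b\hat a|W_b\hat a]+\tfrac{Y_1}{XZ}[W_b\hat a|W_a\hat b]\\
&-2\big(\tfrac1{Y^2}+\tfrac3{Y^3}\big)A'(A+A')[\hat b|\hat b]+\big(\tfrac{2+1/X}Y+\tfrac{2X_1}{Y^2}\big)[\hat b|W_N\hat a]\\
&-\tfrac{2Y_1}Y[\hat b|W_{\bar a}\hat N]-\tfrac{1+2/Y}{XY}[\hat b|W_{\bar a}W_b\hat a].
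\end{aligned}\tag{26}
$$

In the last three terms the outgoing momentum is $\mathbf q$.

Let $\mathsf a=B'W(\mathbf a,\mathbf r)$ and $\mathsf b=A'W(\mathbf b,\mathbf r)$, so that $\hat N=\mathsf a+\mathsf b$. From (4),

$$
W_b\hat a=\mathsf a-\mathcal Z,\qquad W_a\hat b=\mathsf b-\mathcal Z,\qquad W_{\bar a}W_b\hat a=W_N\hat a=W_{\bar a}\hat N-A'(A+A')\hat b-2A'\mathcal Z .
$$

With $\xi=A'B'-AB$, the matrix $\mathcal Z$ is

$$
\mathcal Z_{\rm tr}=0,\qquad\mathcal Z_{\rm den}=\xi,\qquad\mathcal Z_{\rm mag}=\xi+\mathbf a\otimes(B\mathbf k-B'\mathbf q)+\mathbf b\otimes(A\mathbf q-A'\mathbf k).
$$

Then (26) becomes

$$
\begin{aligned}
8K_2&=C_1[\mathsf a|\mathsf a]+C_2[\mathsf a|\mathsf b]-C_3B'(B+B')[\hat a|\hat a]-C_4[\mathcal Z|\mathsf a]+\tfrac12C_5[\mathcal Z|\mathcal Z]-\tfrac{2A'Y_1}Y[\mathcal Z|\hat b],\\
8K_3&=C_6[\hat a|\hat b|\mathsf a]-C_7[\hat a|\hat b|\mathcal Z],
\end{aligned}\tag{27}
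$$

where

$$
\begin{aligned}
C_1&=\tfrac1{Z^3}+\tfrac{X_1}{Z^2}+\tfrac{X_2}Z, &
C_2&=\tfrac1{Z^3}+\big(1+\tfrac\varkappa2\big)\tfrac{Z_1}Z+\tfrac1{2XYZ},\\
C_3&=\tfrac1X+\tfrac2{X^2}+\tfrac3{X^3}, &
C_4&=\tfrac{1+\varkappa}{Z^2}+\tfrac1Z\big(2+\varkappa+\tfrac1X+\tfrac2{X^2}+\tfrac1{XY}\big),\\
C_5&=\tfrac1Z\big(\varkappa+\tfrac1{X^2}+\tfrac1{Y^2}+\tfrac1{XY}\big), &
C_6&=3+\varkappa+\tfrac1{2XY}+C_7,\\
C_7&=\tfrac1X+\tfrac1{X^2}+\tfrac1{2XY}+\tfrac1{X^2Y}.
\end{aligned}
$$

### 6.2 Traces and integrals

After averaging over rotations, a pair operator is a combination of $h_ih_j\partial_i\partial_j$ and $h^2\partial^2$. Their eigenvalues on $F^{nl}$ are $\mathcal N$ and $\mathcal K$. For a triple operator the eigenvalues are $(n-2)\mathcal N$ and $(n-2)\mathcal K$.

The coefficients are fixed by the trace on quadratic (or cubic) polynomials and by the action on $h^2$ (or $h^2h_i$). At $d=4$,

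$$
\begin{aligned}
[M_1|M_2]&\to\tfrac1{72}\big[(4U_1-2U_2)\mathcal N+(5U_2-U_1)\mathcal K\big],\\
[M_1|M_2|M_3]&\to\tfrac{n-2}{576}\big[(6V_1-2V_2)\mathcal N+(5V_2-3V_1)\mathcal K\big],
\end{aligned}\tag{28}
$$

where

$$
\begin{aligned}
U_1&=\operatorname{tr}M_1\operatorname{tr}M_2+\operatorname{tr}M_1M_2,\qquad U_2=\operatorname{tr}M_1^{T}M_2,\\
V_1&=\textstyle\prod_i\operatorname{tr}M_i+\sum_{\rm cyc}\operatorname{tr}M_1\operatorname{tr}M_2M_3+\operatorname{tr}M_1M_2M_3+\operatorname{tr}M_1M_3M_2,\\
V_2&=\textstyle\sum_{\rm cyc}\big(\operatorname{tr}M_3\operatorname{tr}M_1^TM_2+\operatorname{tr}M_3M_1^TM_2+\operatorname{tr}M_3M_2^TM_1\big).
\end{aligned}
$$

From now on, $U_i$ and $V_i$ denote $[\![\,\cdot\,/XY]\!]$ of these traces for $8K_2$ and $8K_3$.

The tracer matrices have rank one, for example $\hat a=\mathbf k\otimes\mathbf a$. Each magnetic matrix other than $\mathcal Z$ is the density amplitude times unity, minus the transposed tracer matrix. For in-plane polarizations, $\mathcal Z_{\rm mag}$ is $\xi$ times the projector normal to the plane. For normal $\mathbf a$ it is $\mathbf a\otimes\mathbf o$, where $\mathbf o=B\mathbf k-B'\mathbf q$. Finally, the $3\times3$ determinant of products of polarizations with $\mathbf k,\mathbf q,\mathbf r$ vanishes.

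These facts reduce all traces to the integrals $I_m=[\![R/XY]\!]$ below, evaluated with (9) and (10). The symbols $\perp$ and $\parallel$ refer to the plane of $\mathbf k$ and $\mathbf q$.

| $m$ | $R$ | $g_T^2$ | $g_Tg_L$ | $g_L^2$ |
|---|---|---|---|---|
| 1 | $ZC_1B'^2a^2$ | $\frac{27+234L}{16}$ | $\frac{23+18L}8$ | $\frac{37-42L}{48}$ |
| 2 | $ZC_2A'B'e$ | $12L-\frac{45}{16}$ | $\frac{45}8-24L$ | $12L-\frac{167}{48}$ |
| 3 | $XC_3B'(B+B')a^2$ | $\frac{81-90L}{16}$ | $\frac{35+18L}{16}$ | $\frac16+L$ |
| 4 | $C_1B'^2(A+A')^2$ | $\frac{702L-125}{96}$ | $\frac{103-252L}{24}$ | $\frac{230L-53}{32}$ |
| 5 | $C_2A'B'(A+A')(B+B')$ | $9L-\frac{45}{32}$ | $\frac{45}{16}-12L$ | $\frac{540L-145}{96}$ |
| 6 | $C_3B'(B+B')A^2$ | $0$ | $\frac{27-30L}{16}$ | $\frac16+L$ |
| 7 | $-\xi[C_4B'(A+A')+2A'BY_1/Y]$ | $-\frac{5+108L}{24}$ | $\frac{63L-20}6$ | $\frac{29-135L}{12}$ |
| 8 | $C_5\xi^2$ | $\frac{80-243L}{24}$ | $\frac{297L-77}{12}$ | $\frac{80-243L}{24}$ |
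| 9 | $a_\perp^2(C_4B'\,\mathbf o\cdot\mathbf r+C_5Gb_\parallel^2)+2b_\perp^2A'(AY-A's)Y_1/Y$ | $18L-5$ | $\frac{13-78L}4$ | $0$ |
| 10 | $C_6B'[(B+B')AA'+(AB+A'B')(A+A')]$ | $\frac{990L-245}{48}$ | $\frac{275-990L}{24}$ | $\frac{306L-95}{16}$ |
| 11 | $C_6B'(2e\mathbf a+a^2\mathbf b)\cdot[(Z-X)\mathbf k+(Z-Y)\mathbf q]$ | $\frac{1890L-535}{24}$ | $\frac{577-1998L}{12}$ | $\frac{1890L-559}{24}$ |
| 12 | $C_6ABB'(A+A')$ | $0$ | $0$ | $-\frac{11+54L}{72}$ |
| 13 | $C_6B'[(A+A')se+Ba^2(1-Y)+Ae(1-X)]$ | $\frac{954L-287}{48}$ | $\frac{95-342L}8$ | $\frac{306L-95}{16}$ |
| 14 | $C_7\xi AB$ | $0$ | $0$ | $\frac{6L-3}8$ |
| 15 | $C_7\xi A'B'$ | $\frac{40-135L}{12}$ | $21L-\frac{71}{12}$ | $\frac{71-252L}{24}$ |
| 16 | $C_7\xi se$ | $\frac{71-252L}{24}$ | $21L-\frac{71}{12}$ | $\frac{71-252L}{24}$ |
| 17 | $C_7[a_\perp^2(B'\mathbf q-7B\mathbf k)\cdot\mathbf o+(\mathbf a,\mathbf k\leftrightarrow\mathbf b,\mathbf q)]$ | $3L-\frac32$ | $21L-\frac{21}2$ | $0$ |

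The traces are

$$
\begin{aligned}
\text{tr:}\quad&U_1=2(I_4+I_5-I_6),\quad U_2=I_1+I_2-I_3,\quad V_1=2I_{10},\quad V_2=I_{11};\\
\text{den:}\quad&U_1=5U_2=20U_0,\quad V_1=\tfrac53V_2=120V_0,\\
&U_0=I_4+I_5-I_6+I_7+\tfrac12I_8,\quad V_0=I_{12}-I_{14};\\
\text{mag:}\quad&U_1=6U_1^{\rm tr}+8I_7+3I_8,\quad U_2=U_2^{\rm tr}+2U_0+I_9,\\
&V_1=2V_1^{\rm tr}+48I_{12}-38I_{14}-2I_{15},\\
&V_2=V_1^{\rm tr}-V_2^{\rm tr}+24I_{12}+8I_{13}-28I_{14}-2I_{16}-I_{17}.
\end{aligned}\tag{29}
$$

Their values are

$$
\begin{array}{l|ccc}
&g_T^2&g_Tg_L&g_L^2\\\hline
U_1^{\rm tr}&\frac{261}8L-\frac{65}{12}&\frac{65}6-\frac{165}4L&\frac{189}8L-\frac{20}3\\[2pt]
U_2^{\rm tr}&\frac{129}4L-\frac{99}{16}&\frac{101}{16}-\frac{183}8L&\frac{81}8L-\frac{23}8\\[2pt]
V_1^{\rm tr}&\frac{165}4L-\frac{245}{24}&\frac{275}{12}-\frac{165}2L&\frac{153}4L-\frac{95}8\\[2pt]
V_2^{\rm tr}&\frac{315}4L-\frac{535}{24}&\frac{577}{12}-\frac{333}2L&\frac{315}4L-\frac{559}{24}\\[2pt]\hline
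U_1^{\rm mag}&\frac{1035}8L-\frac{145}6&\frac{229}{12}-\frac{357}4L&\frac{171}8L-\frac{32}3\\[2pt]
U_2^{\rm mag}&\frac{255}4L-\frac{219}{16}&\frac{117}{16}-\frac{303}8L&\frac98L-\frac{11}8\\[2pt]
V_1^{\rm mag}&105L-\frac{325}{12}&\frac{173}3-207L&33L-\frac{91}4\\[2pt]
V_2^{\rm mag}&\frac{279}2L-\frac{241}6&\frac{553}6-321L&\frac{189}2L-\frac{211}6\\[2pt]\hline
U_0&\frac{27}4L-\frac54&\frac94L-\frac98&\frac34-\frac92L\\[2pt]
V_0&0&0&\frac29-\frac32L
\end{array}\tag{30}
$$

### 6.3 Critical dimensions

We insert the fixed point of Section 5 in (25) and add the two-loop term. This gives the main result:

$$
\boxed{\ \Delta_{nl}=n\Delta_\psi+\frac{\gamma\,(Q_1+\chi Q_2)}{2(d-1)(d+2)}+\gamma^2\Delta^{(2)}_{nl}+O(\gamma^3)\ }\tag{31}
$$

with

$$
\begin{aligned}
\Delta^{(2)}_{nl}={}&\frac{(2\bar\lambda-3\bar\omega)(Q_1+\chi Q_2)}{72}-\frac{\bar\eta\,\chi Q_2}{24}-\frac{(4U_1-2U_2)\mathcal N+(5U_2-U_1)\mathcal K}{81}\\
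&-(n-2)\,\frac{(6V_1-2V_2)\mathcal N+(5V_2-3V_1)\mathcal K}{648}.
\end{aligned}\tag{32}
$$

Here $\Delta_\psi=\gamma/2$ for the tracer gradient, and $\Delta_\psi=-1+\gamma/2$ for the magnetic field and the density [1, 2]. The parameters $\gamma$ and $\chi$ are given by (23) or (24), and $\bar\eta,\bar\omega,\bar\lambda$ by (22). In (32) one sets $d=4$. Keeping only the leading order in (31) returns the results of [1, 2].

For numerical use, write

$$
\Delta^{(2)}_{nl}=[\mathcal A_1+(n-2)\mathcal A_3]\,\mathcal N+[\mathcal A_2+(n-2)\mathcal A_4]\,\mathcal K .
$$

The rows with $\chi=1$ include FPII.

| field | $\chi$ | $\mathcal A_1$ | $\mathcal A_2$ | $\mathcal A_3$ | $\mathcal A_4$ |
|---|---|---|---|---|---|
| tr | 0 | −0.1606 | −0.0395 | −0.0142 | 0.0049 |
| tr | 1 | −0.0598 | 0.0195 | 0 | 0.0006 |
| tr | 3 | 0.1471 | 0.1270 | 0.0651 | −0.0028 |
| mag | 0 | −0.5784 | −0.0042 | −0.0290 | 0.0147 |
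| mag | 1 | 0.0839 | 0.0499 | 0.0860 | 0.0076 |
| mag | 3 | 1.2851 | 0.1804 | 0.9047 | −0.0054 |
| den | 0 | −0.6150 | 0 | 0 | 0 |
| den | 1 | 0.3483 | 0 | 0.1860 | 0 |
| den | 3 | 1.7020 | 0 | 1.6744 | 0 |

### 6.4 Checks

**Subdivergences.** Renormalizability fixes the coefficient of $\ln(1/\delta)$ in each two-loop integral. Under one-loop running, $\nu$ grows at the relative rate $3g_T/16$ and the local noise at the rate $3g_Tg_L/16$. This requires the coefficients $(18;-9;0)$ in $\Theta$, $(0;-18;9)$ in $z$, and zero in $t_1,t_2$. For the operators one must also include the iteration of the one-loop operator, which requires

| | $4U_1$ | $4U_2$ | $2V_1$ | $2V_2$ |
|---|---|---|---|---|
| tr | $(5;-10;1)$ | $(-18;9;1)$ | $(5;2;5)$ | $(7;22;7)$ |
| mag | $(5;-70;29)$ | $(-18;9;9)$ | $(5;2;173)$ | $(7;118;127)$ |

and $(0;-\tfrac32;1)$ for $U_0$, $(0;0;2)$ for $V_0$. The integrands above reproduce all these values.

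**Potential flow.** For $g_T=0$, Eq. (1) at $c_0=0$ is the potential Burgers equation. The Cole–Hopf transformation then forbids logarithmic renormalization of the longitudinal viscosity, and a tracer with $w=u$ obeys the linearized equation for the potential. Accordingly, the $g_L^2$ terms of $\Theta$ and of $t_1+t_2$ vanish.

**White noise.** For $\chi=1$, the sum over $\mathbf a$ contracts two background fields in $K_3^{\rm tr}$. The structure $(n-2)\mathcal N$ must then be absent. Indeed, (30) gives $V_2^{\rm tr}=3V_1^{\rm tr}=\tfrac52-9L$.

## 7 Operator product expansion

The OPE argument of [1, 2] does not depend on the loop order. For scalar operators in the inertial range it gives

$$
\langle F^{p0}(t,\mathbf x)F^{k0}(t,\mathbf x')\rangle\sim|\mathbf x-\mathbf x'|^{\Delta_{p+k,0}-\Delta_{p0}-\Delta_{k0}},\tag{33}
$$

with anisotropic corrections governed by $\Delta_{nl}$, $l>0$. Equation (31) determines all these exponents to second order. We note three consequences.

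First, the one-loop exponents are quadratic in $n$, as for a log-normal cascade. The second order adds the term $\gamma^2(\mathcal A_3+\mathcal A_4)n^3$, so log-normality is an artifact of the leading order.

Second, consider solenoidal forcing, $\alpha=0$, at FPIII. At one loop the density has no anomalous scaling, and the magnetic and tracer anomalous dimensions $\gamma^*_{nl}=\Delta_{nl}-n\Delta_\psi$ coincide. At two loops the nonlinearity generates compressive motion, and (24) gives $\chi=\bar\zeta y^2/[3(2y-3\varepsilon)]$. As a result,

$$
\gamma_n^{*\,\rm den}=-n(n-1)\,y^2\Big[\frac{54L-10}{81}+\frac{324L-65}{486}\,\frac y{2y-3\varepsilon}\Big],\tag{34}
$$

$$
\gamma_{20}^{*\,\rm mag}-\gamma_{20}^{*\,\rm tr}\approx-y^2\Big[0.0615+0.0580\,\frac y{2y-3\varepsilon}\Big].\tag{35}
$$

Both brackets are positive throughout the region of FPIII. The density is thus multifractal even without longitudinal forcing, and the magnetic energy is more singular than the squared tracer gradient.

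Third, the exponents depend on $\alpha$ only through $\chi$, which has a finite limit as $\alpha\to\infty$. The boundedness in $\alpha$ observed in [1, 2] therefore survives at second order.

## 8 Conclusion

We have calculated the anomalous exponents of the magnetic, tracer and density fields in the compressible Navier–Stokes ensemble to second order in $(y,\varepsilon)$. Equations (31)–(32) cover all $n$, $l$ and $\alpha$ and both nontrivial regimes. They show that three properties of the one-loop theory are accidental: the unit Prandtl numbers, the quadratic dependence on $n$, and the equality of the magnetic and tracer exponents under solenoidal forcing.

These are results of the perturbative RG, valid at fixed $n$ for small $y$ and $\varepsilon$. As in [1], they describe the large-Mach-number regime of the model. We make no claim about the accuracy of the truncated series at $y=4$, $d=3$. That would require higher orders or a resummation.
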